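# A short proof of the scaling limit for exponential hedging in the Bachelier model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinsky and Zhang proved that, in the Bachelier model with $n$ trading dates and risk aversion $n$, the certainty equivalent of a European claim converges to a volatility control problem penalized by specific relative entropy. Their upper bound rests on regularity theory for a fully nonlinear parabolic equation. We show that the upper bound holds for every $n$, and follows from a quantile transform and Jensen's inequality. This gives a short proof that needs no smoothness of the payoff. The argument also shows that the delta hedge of the limiting value is asymptotically optimal, and it extends to unbounded payoffs.

## 1. Introduction

### Setting

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)_{t\le 1}$ satisfying the usual conditions. Let $S_t=S_0+bt+W_t$, where $S_0,b\in\mathbb R^d$. An $n$-step strategy is a sequence $\gamma=(\gamma_k)_{0\le k<n}$ of random vectors, with $\gamma_k$ measurable with respect to $\mathcal F_{k/n}$. For a payoff $f:\mathbb R^d\to\mathbb R$, put
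$$
c_n(\gamma)=\frac1n\log \mathbb E\exp\Big(n\Big[f(S_1)-\sum_{k=0}^{n-1}\gamma_k\cdot(S_{(k+1)/n}-S_{k/n})\Big]\Big),
\qquad c_n=\inf_\gamma c_n(\gamma).
$$

Let $\mathcal V$ be the set of predictable processes $\Sigma$ with values in the positive semidefinite $d\times d$ matrices and with $\mathbb E\int_0^1\operatorname{tr}\Sigma_t\,dt<\infty$. Let
$$
G(\Sigma)=\tfrac12(\operatorname{tr}\Sigma-d-\log\det\Sigma)\in[0,\infty],
$$
and for $0\le\tau\le1$ define
$$
U_\tau f(x)=\sup_{\Sigma\in\mathcal V}\mathbb E\Big[f\Big(x+\int_0^\tau\sqrt{\Sigma_t}\,dW_t\Big)-\int_0^\tau G(\Sigma_t)\,dt\Big].
$$
The penalty is the integral expression associated with Gantert's specific relative entropy [G].

### Previous results

Cohen and Dolinsky [CD] identified this control problem as the scaling limit in dimension one, for path-dependent claims. To prove the upper bound, they added options on the cubed absolute increments of $S$ to the market.

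For the market above, the best previous result is the main theorem of Dolinsky and Zhang [DZ1, Theorem 2.3]. It states that $c_n\to U_1f(S_0)$ under two conditions:

- $f$ is bounded and lower semicontinuous;
- outside some ball, $f$ is $C^2$, $\nabla f$ is bounded, and $\nabla^2f\le(1-\alpha)I$ for some $\alpha>0$.

Their upper bound first replaces $f-|\cdot|^2/2$ by its concave envelope and smooths it. It then solves $\partial_tu=\frac12\log\det(I-\nabla^2u)$ classically, using viscosity solutions, Krylov's regularity theory and two-sided Hessian bounds. Finally it estimates the hedging error by a Taylor expansion and Gaussian tail bounds. I know of no other proof.

The obstacle to a compactness proof is that $G$ grows only linearly, so discrete martingales of bounded cost can develop jumps in the limit. Related limit theorems exclude jumps by a moment constraint [BCHLV] or by working with bounded increments [DZ2].

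### Results

**Theorem 1.** *Let $f$ be bounded and Borel.*

*(a) For every $n$, we have $c_n\le U_1f(S_0)-\dfrac{|b|^2}{2n}$.*

*(b) If $f$ is also lower semicontinuous, then $\lim_{n\to\infty}c_n=U_1f(S_0)$.*

Part (b) contains the theorem of Dolinsky and Zhang and drops its second condition. Part (a) and its proof are the main new point. We embed the optimal discrete martingale exactly in a Brownian martingale of no greater cost, so the upper bound involves no passage to the limit. The lower bound uses Gaussian test measures, as in [DZ1], with a shorter approximation step.

Sections 2–5 prove Theorem 1. Section 6 contains two complements: an asymptotically optimal delta hedge, and the extension to unbounded payoffs. The classical solvability of the PDE, established in [DZ1, Theorem 2.8] on the way to the limit theorem, is neither used nor reproved.

From stochastic calculus we use Itô's formula and isometry, Lévy's characterization of Brownian motion, and the following textbook existence theorem [PR, Theorem 3.1.1].

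> **(E)** Let $\beta(t,\omega,z)$ be bounded, matrix-valued and progressively measurable for each $z$. Suppose that on each compact subset of $[0,h)\times\mathbb R^d$ it is Lipschitz in $z$, with a finite constant that is measurable with respect to the initial $\sigma$-field. Then $dB_t=\beta(t,B_t)\,dW_t$, $B_0=0$, has a strong solution on $[0,h)$.

We write $|A|^2=\operatorname{tr}AA^\top$ for matrices, $H(q|p)=\int q\log(q/p)$ for relative entropy, and $p_h$ for the density of $N(0,hI)$.

## 2. The one-period problem

Fix $h>0$ and write $p=p_h$. For bounded Borel $\phi$, set
$$
\Lambda_\phi(x,\gamma)=h\log\int e^{(\phi(x+y)-\gamma\cdot y)/h}\,p(y)\,dy,
\qquad R_h\phi(x)=\min_{\gamma\in\mathbb R^d}\Lambda_\phi(x,\gamma).
$$
As a log-Laplace transform, $\Lambda_\phi(x,\cdot)$ is smooth and strictly convex. It also satisfies
$$
\inf\phi\le\Lambda_\phi(x,\gamma)-\tfrac12|\gamma|^2\le\sup\phi .
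$$
Hence it has a unique minimizer $\gamma_\phi(x)$, and $R_h\phi$ is bounded. Both functions are Borel: $R_h\phi$ is an infimum over $\mathbb Q^d$, and $\gamma_\phi(x)$ is the limit, as $j\to\infty$, of the first $1/j$-optimal point in a fixed enumeration of $\mathbb Q^d$.

The first-order condition says that the probability density
$$
q_x(y)=\exp\Big(\frac{\phi(x+y)-\gamma_\phi(x)\cdot y-R_h\phi(x)}{h}\Big)\,p(y)
\tag{1}
$$
is centered. For any centered density $q$ with $H(q|p)<\infty$, integrating $\log(q_x/p)$ against $q$ gives
$$
\int\phi(x+y)q(y)\,dy-hH(q|p)=R_h\phi(x)-hH(q|q_x)\le R_h\phi(x),
\tag{2}
$$
with equality for $q=q_x$. This is the usual one-period duality [FS, Chapter 3].

Now let $h=1/n$. The increment $\Delta_k=S_{(k+1)h}-S_{kh}$ is independent of $\mathcal F_{kh}$ and has density $p(y)e^{b\cdot y-h|b|^2/2}$. Therefore
$$
\mathbb E\big[e^{n(\phi(S_{(k+1)h})-\gamma_k\cdot\Delta_k)}\,\big|\,\mathcal F_{kh}\big]
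=\exp\Big(n\Lambda_\phi(S_{kh},\gamma_k-hb)-\tfrac12h|b|^2\Big).
\tag{3}
$$
The right side is minimized pointwise by $\gamma_k=\gamma_\phi(S_{kh})+hb$. Backward induction gives
$$
c_n=(R_{1/n})^nf(S_0)-\frac{|b|^2}{2n}.
\tag{4}
$$

## 3. An embedding that costs at most the entropy

We apply Bass's embedding [B] to the Knothe–Rosenblatt map [K, R]. The computation of entropy along this map is familiar from Talagrand's proof of the Gaussian transport inequality [T].

**Lemma 2.** *Let $q$ be a centered Borel probability density on $\mathbb R^d$ such that, for some $C>0$,*
$$
e^{-C(1+|y|^2)}\le q(y)\le e^{C-|y|^2/C}\qquad\text{for all }y.
$$
*There is a smooth map $A$ from $[0,h)\times\mathbb R^d$ to the invertible matrices with the following property. For any standard Brownian motion $B$, the integral $Y=\int_0^hA(t,B_t)\,dB_t$ has density $q$, and*
$$
\mathbb E\int_0^h|A(t,B_t)|^2dt=\mathbb E|Y|^2,
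\qquad
\mathbb E\int_0^hG\big(AA^\top(t,B_t)\big)\,dt\le hH(q|p_h).
$$
*If $q$ is jointly Borel in $y$ and a parameter, then $A$ is jointly Borel in its arguments and that parameter.*

**Proof.** *The quantile transform.* Write $p=p_h$ and $p(z)=\prod_i\rho(z_i)$, where $\rho$ is the $N(0,h)$ density. Factor $q(y)=\prod_iq_i(y_i\mid y_{<i})$ into its conditional densities, which are positive and finite. Define $T_i(z)$ successively, as a function of $z_1,\dots,z_i$, by
$$
\int_{-\infty}^{T_i(z)}q_i\big(r\mid T_{<i}(z)\big)\,dr=\int_{-\infty}^{z_i}\rho(r)\,dr,
$$
and put
$$
D_i(z)=\frac{\rho(z_i)}{q_i(T_i(z)\mid T_{<i}(z))}>0.
$$
For fixed $z_{<i}$, the map $z_i\mapsto T_i(z)$ is an increasing bijection of $\mathbb R$ that carries $\rho$ to $q_i(\cdot\mid T_{<i}(z))$. Hence $Y:=T(B_h)$ has density $q$. The same property, applied to the function $1/q_i$ on an interval, gives
$$
\int_\alpha^\beta D_i\,dz_i=T_i|_{z_i=\beta}-T_i|_{z_i=\alpha}.
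\tag{5}
$$

Since $\prod_iD_i=p/(q\circ T)$, we have
$$
\log\frac{q(Y)}{p(Y)}=\frac{|Y|^2-|B_h|^2}{2h}-L,
\qquad L:=\sum_i\log D_i(B_h).
$$
The bounds on $q$ show that $|Y|^2$ and the left side are integrable. So $L$ is integrable, and
$$
hH(q|p)=\tfrac12\big(\mathbb E|Y|^2-dh\big)-h\,\mathbb EL.
\tag{6}
$$

*The martingale.* For $0\le t<h$, let
$$
m(t,z)=\int T(w)\,p_{h-t}(w-z)\,dw,\qquad A_{ij}=\partial m_i/\partial z_j.
$$
Since $T\in L^2(p)$, we may differentiate under the integral, and $m$ is smooth. The process $m(t,B_t)=\mathbb E[Y\mid B_s,\,s\le t]$ is a square-integrable martingale from $\mathbb EY=0$ to $Y$. Itô's formula and isometry give
$$
Y=\int_0^hA(t,B_t)\,dB_t,\qquad \mathbb E\int_0^h|A(t,B_t)|^2dt=\mathbb E|Y|^2.
$$

The matrix $A$ is lower triangular, because $m_i$ depends only on $t,z_1,\dots,z_i$. Gaussian integration by parts, justified by (5) and Tonelli's theorem, gives its diagonal entries:
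$$
A_{ii}(t,z)=\int D_i(w)\,p_{h-t}(w-z)\,dw>0.
$$
Thus $A$ is invertible, each $D_i(B_h)$ is integrable, and $A_{ii}(t,B_t)=\mathbb E[D_i(B_h)\mid B_t]$. By Jensen's inequality,
$$
\log\det A(t,B_t)=\sum_i\log\mathbb E[D_i(B_h)\mid B_t]\ \ge\ \mathbb E[L\mid B_t].
$$
Since $G(AA^\top)=\frac12(|A|^2-d)-\log\det A$, we conclude from (6) that
$$
\mathbb E\int_0^hG\big(AA^\top(t,B_t)\big)\,dt\le\tfrac12\big(\mathbb E|Y|^2-dh\big)-h\,\mathbb EL=hH(q|p).
$$

Finally, $A$ is obtained from $q$ by integrals, quotients, compositions, and inverses of continuous strictly increasing functions. All of these preserve joint Borel measurability. ∎

## 4. The upper bound

**Proposition 3.** *Let $f$ be bounded and Borel, and let $h_1,\dots,h_n>0$ have sum $\tau\le1$. Then*
$$
R_{h_1}\cdots R_{h_n}f\le U_\tau f.
$$

**Proof.** Put $t_k=h_1+\dots+h_k$, $v_n=f$ and $v_{k-1}=R_{h_k}v_k$. Fix $x_0$. We construct $\Sigma$ and $X_t=x_0+\int_0^t\sqrt{\Sigma}\,dW$ one interval at a time, taking $\Sigma=I$ at the grid points and after time $\tau$.

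Suppose they are defined up to time $s=t_{k-1}$. Take $h=h_k$ and $\phi=v_k$ in (1), and let $A_x$ be the map that Lemma 2 assigns to $q_x$.

The definition of $U_\tau$ requires a symmetric volatility, so we rotate the noise. The matrix
$$
O_x=A_x^{-1}(A_xA_x^\top)^{1/2}
$$
is orthogonal, smooth in $(t,z)$ and Borel in $x$. By (E), applied in the filtration $(\mathcal F_{s+t})$, we can solve
$$
dB_t=O_{X_s}(t,B_t)\,dW_{s+t},\qquad B_0=0,\quad 0\le t<h.
$$
By Lévy's characterization, $B$ is an $(\mathcal F_{s+t})$-Brownian motion. In particular it extends continuously to $t=h$ and is independent of $X_s$. For $0<t<h$, set
$$
\Sigma_{s+t}=A_{X_s}A_{X_s}^\top(t,B_t),
\qquad\text{so that}\qquad
\sqrt{\Sigma_{s+t}}\,dW_{s+t}=A_{X_s}(t,B_t)\,dB_t .
$$

Conditionally on $X_s=x$, Lemma 2 says that $X_{s+h}-X_s$ has density $q_x$, and that $\int_s^{s+h}G(\Sigma_t)\,dt$ has expectation at most $hH(q_x|p_h)$. The equality case of (2) now gives
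$$
\mathbb E\Big[v_k(X_{t_k})-\int_{t_{k-1}}^{t_k}G(\Sigma_t)\,dt\Big]\ge\mathbb E\,v_{k-1}(X_{t_{k-1}}).
$$
Summing over $k$,
$$
\mathbb E\Big[f(X_\tau)-\int_0^\tau G(\Sigma_t)\,dt\Big]\ge v_0(x_0).
$$
In particular the expected cost is finite. Since $2\log\lambda\le\lambda$ for $\lambda>0$, we have $\operatorname{tr}\Sigma\le4G(\Sigma)+2d$. Thus $\Sigma\in\mathcal V$, and $U_\tau f(x_0)\ge v_0(x_0)$. ∎

## 5. The lower bound

**Proposition 4.** *Let $f$ be bounded and lower semicontinuous, and let $0<\tau\le1$. Then*
$$
\liminf_{n\to\infty}\,(R_{\tau/n})^nf\ge U_\tau f.
$$

**Proof.** Fix $x$, and fix $\Sigma\in\mathcal V$ with $\mathbb E\int_0^\tau G(\Sigma_t)\,dt<\infty$. Put $\sigma=\sqrt\Sigma$, which is positive definite almost everywhere on $[0,\tau]\times\Omega$, and let $X_\tau=x+\int_0^\tau\sigma\,dW$. Set $\sigma_t=I$ for $t<0$.

With $h=\tau/n$, define
$$
\sigma^{(n)}_t=\frac1h\int_{(k-1)h}^{kh}\sigma_r\,dr\quad\text{for }kh<t\le(k+1)h,
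\qquad X^{(n)}_t=x+\int_0^t\sigma^{(n)}dW.
$$
Given $\mathcal F_{kh}$, the next grid increment of $X^{(n)}$ has law $N(0,h(\sigma^{(n)}_t)^2)$. Its relative entropy with respect to $p_h$ is $G((\sigma^{(n)}_t)^2)$. Applying (2) at each step and summing gives
$$
(R_h)^nf(x)\ge\mathbb E\Big[f(X^{(n)}_\tau)-\int_0^\tau G\big((\sigma^{(n)}_t)^2\big)\,dt\Big].
\tag{7}
$$

On positive definite matrices, $\sigma\mapsto G(\sigma^2)=\frac12(|\sigma|^2-d)-\log\det\sigma$ is convex, nonnegative, and zero at $I$. So Jensen's inequality gives
$$
\int_0^\tau G\big((\sigma^{(n)}_t)^2\big)\,dt\le\int_{-h}^{\tau-h}G(\sigma_t^2)\,dt\le\int_0^\tau G(\Sigma_t)\,dt.
\tag{8}
$$

The averaging maps $\sigma\mapsto\sigma^{(n)}$ are contractions from $L^2(-\tau,\tau)$ to $L^2(0,\tau)$. We have $\sigma^{(n)}\to\sigma$ in $L^2(0,\tau)$ for continuous paths, and hence for all square-integrable paths. By dominated convergence and Itô's isometry, $X^{(n)}_\tau\to X_\tau$ in $L^2$. Lower semicontinuity then yields
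$$
\liminf_n\mathbb Ef(X^{(n)}_\tau)\ge\mathbb Ef(X_\tau).
$$
Combine this with (7) and (8), and take the supremum over $\Sigma$. ∎

**Proof of Theorem 1.** Part (a) follows from (4) and Proposition 3. Part (b) follows from (a), (4) and Proposition 4. ∎

## 6. Complements

### 6.1 The delta hedge

Dolinsky and Zhang [DZ1, Theorem 2.8] obtain asymptotically $2\varepsilon$-optimal strategies from the value function of a smoothed payoff. The inequalities above show that one can use the value function of $f$ itself, with no $\varepsilon$.

**Theorem 5.** *Let $f$ be bounded and lower semicontinuous, and put $u_t=U_{1-t}f$. For $t<1$, the function $u_t-|\cdot|^2/2$ is concave. Define $\delta_t(x)$ so that $\delta_t(x)-x$ is its supergradient of least norm at $x$. Thus $\delta_t$ is Borel and equals $\nabla u_t$ wherever the gradient exists. For every $n$, the strategy*
$$
\gamma^n_k=\delta_{k/n}(S_{k/n})+b/n
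$$
*satisfies*
$$
c_n(\gamma^n)\le U_1f(S_0)-\frac{|b|^2}{2n}.
$$
*Consequently $c_n(\gamma^n)-c_n\to0$.*

**Proof.** Translating the integration variable gives
$$
\Lambda_\phi(x+w,\gamma+w)=\Lambda_\phi(x,\gamma)+\gamma\cdot w+\tfrac12|w|^2.
$$
Therefore
$$
R_h\phi(x+w)=\tfrac12|w|^2+\min_\gamma\{\Lambda_\phi(x,\gamma)+\gamma\cdot w\}.
\tag{9}
$$
Taking $x=0$ shows that $R_h\phi-|\cdot|^2/2$ is concave. By Propositions 3 and 4, $u_t-|\cdot|^2/2$ is a pointwise limit of such functions when $t<1$. It is therefore concave, and
$$
u_t(x+w)\le u_t(x)+\delta_t(x)\cdot w+\tfrac12|w|^2\qquad\text{for all }x,w.
\tag{10}
$$

Let $h=1/n$, $t=kh<1$ and $s=1-t-h$. Put $\phi_j=(R_{s/j})^jf$, with $\phi_j=f$ if $s=0$. Propositions 3 and 4 give $R_h\phi_j\le u_t$ and $\phi_j\to u_{t+h}$ pointwise.

Fix $x$, write $\delta=\delta_t(x)$, and choose $w=-\nabla_\gamma\Lambda_{\phi_j}(x,\delta)$. By convexity, the minimum in (9) for $\phi=\phi_j$ is attained at $\gamma=\delta$. Hence
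$$
\tfrac12|w|^2+\Lambda_{\phi_j}(x,\delta)+\delta\cdot w=R_h\phi_j(x+w)\le u_t(x+w).
$$
Comparing with (10) gives $\Lambda_{\phi_j}(x,\delta)\le u_t(x)$. By Fatou's lemma,
$$
\Lambda_{u_{t+h}}(x,\delta_t(x))\le u_t(x).
$$
Insert this in (3) and iterate backward from $u_1=f$ to obtain the bound on $c_n(\gamma^n)$. The last assertion follows from Theorem 1(b). ∎

### 6.2 Unbounded payoffs

Removing the boundedness assumption is left for future work in [DZ1, Remark 2.11].

**Theorem 6.** *Theorems 1 and 5 remain true if boundedness is replaced by*
$$
-C(1+|x|^2)\le f(x)\le C+a|x|^2\qquad\text{for some }C>0\text{ and }0\le a<\tfrac12.
\tag{11}
$$
*In particular, they hold for all Lipschitz payoffs.*

**Proof.** Fix $a'\in(a,\frac12)$. There is a constant $C'$ such that
$$
G(\Sigma)\ge a'\operatorname{tr}\Sigma-C',
\tag{12}
$$
so $U_\tau f$ is finite. Boundedness was otherwise used in three places.

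*Section 2.* Let $\phi$ satisfy (11). Then $\Lambda_\phi(x,\cdot)$ is finite, smooth and strictly convex. It is coercive because the underlying measure has full support. The density $q_x$ satisfies the bounds of Lemma 2 because $a<\frac12$. Moreover,
$$
\mathbb E\phi(x+W_h)\le R_h\phi(x)\le\Lambda_\phi(x,2ax)\le C+a|x|^2-\tfrac{dh}{2}\log(1-2a).
$$
So $R_h$ preserves (11), with a new constant $C$, and (1)–(4) remain valid.

*Proposition 3.* Let $M(x)=\int|y|^2q_x(y)\,dy$, which is finite. By (12), Lemma 2 and (2),
$$
a'M(x)-C'h\le hH(q_x|p_h)=\int\phi(x+y)q_x(y)\,dy-R_h\phi(x)\le aM(x)+C''(1+|x|^2)
$$
for a constant $C''$ independent of $x$. Hence $M(x)=O(1+|x|^2)$. The isometry in Lemma 2 and induction on $k$ give $\mathbb E\int_0^{t_k}\operatorname{tr}\Sigma_t\,dt<\infty$ and $X_{t_k}\in L^2$. Thus $\Sigma\in\mathcal V$, and all the terms summed in that proof are integrable.

*Proposition 4.* Apply lower semicontinuity to the nonnegative function $f+C(1+|\cdot|^2)$, and use $\mathbb E|X^{(n)}_\tau|^2\to\mathbb E|X_\tau|^2$.

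The proofs of Theorems 1 and 5 now apply unchanged. ∎

## References

[B] R. F. Bass, Skorokhod imbedding via stochastic integrals, *Séminaire de Probabilités XVII*, Lecture Notes in Math. 986, Springer, 1983, 221–224.

[BCHLV] J.-D. Benamou, G. Chazareix, M. Hoffmann, G. Loeper and F.-X. Vialard, Entropic semi-martingale optimal transport, arXiv:2408.09361.

[CD] A. Cohen and Y. Dolinsky, A scaling limit for utility indifference prices in the discretised Bachelier model, *Finance Stoch.* 26 (2022), 335–358.

[DZ1] Y. Dolinsky and X. Zhang, Scaling limits for exponential hedging in the Brownian framework, *SIAM J. Control Optim.* 64 (2026), 748–762. Statement numbers refer to arXiv:2502.17186.

[DZ2] Y. Dolinsky and X. Zhang, Scaling limits for exponential hedging in trinomial models, arXiv:2603.28948.

[FS] H. Föllmer and A. Schied, *Stochastic Finance: An Introduction in Discrete Time*, 4th ed., De Gruyter, 2016.

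[G] N. Gantert, *Einige grosse Abweichungen der Brownschen Bewegung*, dissertation, Universität Bonn, 1991.

[K] H. Knothe, Contributions to the theory of convex bodies, *Michigan Math. J.* 4 (1957), 39–52.

[PR] C. Prévôt and M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.

[R] M. Rosenblatt, Remarks on a multivariate transformation, *Ann. Math. Statist.* 23 (1952), 470–472.

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996), 587–600.
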